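\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\In}{{\sf in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\title{The steady state of the stochastic sandpile model on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Marckert and Selig characterised the recurrent configurations of the sandpile model in which a toppling sends a grain along each edge independently with probability $p$. We determine their stationary probabilities, for every graph and every $p$. The probability of a configuration is the probability that it passes a random burning test, divided by a determinant, and the same formula holds for general random toppling rules. We deduce a quantitative form of the characterisation by orientations. We also give an exact sampler based on the uniform spanning tree, solve the model explicitly when the non-sink vertices induce a forest, and prove that avalanche sizes on the Bethe lattice have a tail of order $t^{-1/2}$.
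\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of the stochastic sandpile model (SSM) of Chan, Marckert and Selig \cite{CMS}. Grains of sand are dropped one by one on a graph with a sink. A vertex holding more grains than its degree topples, and each incident edge then carries one grain away with probability $p$, independently of the others. The case $p=1$ is the Abelian sandpile model (ASM) of \cite{BTW,Dhar90}, for which the following facts are classical.
\begin{itemize}
\item The recurrent configurations are those which pass the burning test.
\item They are equally likely in the steady state, and they are as numerous as the spanning trees.
\item On the Bethe lattice, avalanche sizes have a tail of order $t^{-1/2}$ \cite{DM}.
\end{itemize}

For $p<1$, it is proved in \cite[Theorem 3.2]{CMS} that a stable configuration is recurrent exactly when it is compatible with an orientation of the graph. This identifies the support of the stationary measure $\pi$. That paper ends by asking for the values of $\pi$, and whether the steady state exhibits power laws.

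Later work has mostly concerned the support; see for instance Selig \cite{Selig}. As for the measure, Nunzi \cite{Nunzi} showed that it does not depend on where grains are added, and Beck-Tiefenbach and Kaiser \cite{BK} computed it on a line segment for $p=1/2$. For other random dynamics, steady states have been described as stabilisations of explicit random configurations. This was done by Kim and Wang \cite{KW} for a model in which all neighbours receive the same random amount, by Levine and Liang \cite{LL} for activated random walk, and by Campailla and Forien \cite{CF} for the Manna model. We know of no earlier description of $\pi$ for the SSM on a general graph.

Our main result, Theorem \ref{thm:main}, is a formula for $\pi$ which needs no assumption on the graph or on $p$, and which holds for general toppling rules. It uses a random version of the notion of a superstable configuration (see \cite{HLMPPW}). As in Speer's script algorithm for asymmetric sandpiles \cite{Speer}, the test involves toppling vertices several times. With a single vertex, the formula is the stationary overshoot law of renewal theory. Together with Theorem \ref{thm:tree}, which treats avalanches, it gives a counterpart of each of the three facts above.

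Section \ref{sec:model} sets up the model. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what remains open.

\section{The model}\label{sec:model}

\subsection{The SSM}

Let $G=(V\cup\{s\},E)$ be a finite connected graph with sink $s$, without loops but possibly with multiple edges. We write $n=|V|$, $d_v$ for the degree of $v$, $\Delta$ for the Laplacian with the row and column of $s$ deleted, and $\tau(G)=\det\Delta$ for the number of spanning trees. For $A\subseteq V$, let $\1_A\in\Z^V$ be the indicator of $A$, with $\1_v=\1_{\{v\}}$ and $\1_s=0$. Vectors are compared coordinatewise.

A \emph{configuration} is a vector $\eta\in\Z_+^V$. It is \emph{stable} if $\eta\le\eta^{\max}:=(d_v)_{v\in V}$. Its \emph{lacking vector} is $l_\eta=\eta^{\max}-\eta$, and $\ell(\eta)$ is the sum of the coordinates of $l_\eta$.

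Fix $p\in(0,1]$ and put $q=1-p$. For $i\ge1$, $v\in V$ and each edge $e\ni v$, let $B_i(v,e)$ be independent Bernoulli variables with parameter $p$. We call them \emph{coins}, \emph{open} when equal to $1$ and \emph{closed} otherwise. The coins with index $i$ form the $i$th \emph{layer}. A vertex $v$ may topple when $\eta_v>d_v$, and its $i$th toppling subtracts from $\eta$ the vector
\begin{equation}\label{eq:D}
D_v(i)=\sum_{e=\{v,w\}}B_i(v,e)(\1_v-\1_w).
\end{equation}

\subsection{General toppling rules}

A \emph{toppling rule} on a finite set $V$ consists of integer thresholds $d_v\ge1$ and independent random vectors $D_v(i)\in\Z^V$, whose law depends only on $v$. We make two assumptions.
\begin{itemize}
\item The $v$-coordinate of $D_v(i)$ lies in $[0,d_v]$, the other coordinates are non-positive, and the sum of all coordinates is non-negative.
\item The matrix $M$ with columns $\E D_v(1)$, $v\in V$, is invertible.
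\end{itemize}
This is essentially the setting of \cite{Nunzi}, and it includes the Abelian version of Manna's model \cite{Manna,Dhar99}. For the SSM, $M=p\Delta$. In general $M$ is a positive multiple of $I-N$, where $N\ge0$ has column sums at most $1$. By the Perron--Frobenius theorem, invertibility forces the spectral radius of $N$ to be less than $1$. Hence $M^{-1}\ge0$ and $\det M>0$.

For $u\in\Z_+^V$, toppling each vertex $v$ exactly $u_v$ times, legally or not, subtracts
\[
Y(u)=\sum_{v\in V}\sum_{i=1}^{u_v}D_v(i).
\]
We use the \emph{least action principle} (see \cite{FLP,Nunzi,KW}): the numbers of topplings made in stabilising $\eta$ form the least $u\in\Z_+^V$ such that $\eta-Y(u)\le\eta^{\max}$. Indeed, given any such $u$, a vertex $v$ which has toppled $u_v$ times is stable as long as every other $w$ has toppled at most $u_w$ times. Such a $u$ exists almost surely, as we check in Lemma \ref{lem:least}.

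\subsubsection*{Markov chain structure}

Let $P_v$ be the transition matrix, on stable configurations, of the operation ``add a grain at $v$ and stabilise''. These matrices commute \cite{Nunzi}. The sandpile chain has transition matrix $\sum_v\mu(v)P_v$, where $\mu$ is a probability measure with support $V$. Every state leads to $\eta^{\max}$, so there is a unique stationary measure $\pi$. For the SSM, the recurrent configurations are called \emph{stochastically recurrent} (SR) when $p<1$ and \emph{deterministically recurrent} (DR) when $p=1$.

\section{Main results}\label{sec:results}

\subsection{The stochastic burning test}

\begin{de}
Given the vectors $D_v(i)$, we call $l\in\Z_+^V$ \emph{superstable} if there is no non-zero $u\in\Z_+^V$ with $Y(u)\le l$. We write $\rho(l)$ for the probability that $l$ is superstable.
\end{de}

\begin{thm}\label{thm:main}
For every toppling rule and every stable configuration $\eta$,
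\[
\pi(\eta)=\frac{\rho(l_\eta)}{\det M},
\]
and $\pi P_v=\pi$ for all $v\in V$. In particular, for the SSM on any graph and for any $p\in(0,1]$,
\[
\pi(\eta)=\frac{\Prob(l_\eta\text{ is superstable})}{p^n\,\tau(G)}.
\]
\end{thm}

Thus the expected number of superstable vectors is $p^n\tau(G)$. When $p=1$ we have $Y(u)=\Delta u$, the test is deterministic, and we recover Dhar's theorem.

\begin{cor}\label{cor:main}
For every toppling rule, the following hold.
\begin{enumerate}
\item If $\eta\le\eta'$ are stable, then $\pi(\eta)\le\pi(\eta')$.
\item Let $\nu_v$ be the probability measure on $\Z_+$ given by $\nu_v(j)=\Prob(D_v(1)_v>j)/M_{vv}$. Then
\[
\pi(\eta)\le\frac{\prod_vM_{vv}}{\det M}\ \prod_{v}\nu_v(l_\eta(v)).
\]
\item $\displaystyle 1/\pi(\eta^{\max})=\det M\sum_{u\in\Z_+^V}\Prob(Y(u)=0)$.
\end{enumerate}
\end{cor}

The second statement locates the steady state on complete graphs. For the SSM on $K_{n+1}$, the prefactor is $n^n/(n+1)^{n-1}\le n$, and $\nu_v$ is carried by $[0,n-1]$ with mean $p(n-1)/2$. Hoeffding's inequality gives
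\[
\pi\Big(\big|\ell(\eta)-p\tbinom n2\big|>t\Big)\le2n\,e^{-2t^2/n^3}.
\]

Next consider the Manna model with threshold $d$ on $N$ vertices, one of them the sink. A toppling sends $d$ grains to independent uniform vertices, so $\det M=d^{N-1}/N$. Since $\rho\le1$, the measure $\pi$ is at most $N$ times the uniform measure on $\{1,\dots,d\}^V$. The number of vertices of any given height in $\{1,\dots,d\}$ is therefore within $t$ of $(N-1)/d$, except with probability at most $2Ne^{-2t^2/N}$. Heights in \cite{CF} are one less than ours. For $d=2$ this contains the density theorem of that paper, and for $d\ge3$ it proves the equidistribution of heights predicted in \cite[Section 3.1]{CF}. A pointwise bound on a steady state is used in a similar way in \cite{KW}.

The third statement shows that the test cannot in general be confined to finitely many layers. Take two non-sink vertices joined by a double edge, each with one edge to $s$, so that $\tau(G)=5$. Here $Y(u)=0$ means that no grain reaches $s$ and that the two vertices send each other equally many grains. Hence the sum in Corollary \ref{cor:main} equals $\sum_ja_j^2$, where $\sum_ja_jx^j=(1-q(q+px)^2)^{-1}$. For a generating function $(\alpha-\beta x-\gamma x^2)^{-1}$ with no pole in the closed unit disc, this sum is $(\alpha-\gamma)/[(\alpha+\gamma)((\alpha-\gamma)^2-\beta^2)]$. Taking $\alpha=1-q^3$, $\beta=2pq^2$ and $\gamma=p^2q$ gives
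\begin{equation}\label{eq:example}
\pi(\eta^{\max})=\frac{(1+2q)(1+4q^2)}{5(1+2q^2)}.
\end{equation}
So $\rho(0)$ is not a polynomial in $p$, whereas any event determined by finitely many coins has a polynomial probability.

From now on we consider only the SSM.

\subsection{Graph orientations}

Following \cite{CMS}, an orientation $O$ of $G$ is \emph{compatible} with a stable configuration $\eta$ if the in-degrees satisfy $\In_O(v)\ge l_\eta(v)+1$ for all $v\in V$.

\begin{de}
Given a total order $\prec$ on $V$, an arc $w\to v$ between non-sink vertices is \emph{backward} if $v\prec w$. Let $\phi(\eta)$ be the least number of backward arcs, over all total orders and all orientations compatible with $\eta$. If there is no compatible orientation, set $\phi(\eta)=\infty$.
\end{de}

Edges at the sink can always be oriented away from it. Hence $\phi(\eta)=0$ exactly when some compatible orientation is acyclic.

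\begin{thm}\label{thm:orient}
There is a constant $K=K(G)$ such that, for all $p\in(0,1]$ and all stable $\eta$ with $\phi(\eta)<\infty$,
\[
p^{K}q^{\phi(\eta)}\ \le\ \tau(G)\,\pi(\eta)\ \le\ 4^{|E|}\,p^{\ell(\eta)+\phi(\eta)}q^{\phi(\eta)},
\]
where $0^0=1$. If $\phi(\eta)=\infty$, then $\pi(\eta)=0$.
\end{thm}

Theorems 3.2 and 3.3 of \cite{CMS} say that $\eta$ is SR if and only if $\phi(\eta)<\infty$, and DR if and only if $\phi(\eta)=0$. Both follow from Theorem \ref{thm:orient}, whose proof does not use them. The theorem also shows that $\phi(\eta)$ is the exact order to which $\pi(\eta)$ vanishes at $p=1$.

\subsection{Spanning trees}

The factor $\tau(G)$ in Theorem \ref{thm:main} has a direct probabilistic meaning. Fix an ordering of the edges at each $v\in V$. For a spanning tree $T$, let $T(v)$ be the first edge of the path in $T$ from $v$ to $s$.

\begin{thm}\label{thm:sample}
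Choose a uniform spanning tree $T$ and start from $\eta^{\max}$. For each $v\in V$ and each edge $e$ preceding $T(v)$ in the ordering at $v$, independently move one grain from $v$ across $e$ with probability $p$. The stabilisation of the resulting configuration has law $\pi$.
\end{thm}

This is the analogue for the SSM of the samplers in \cite{KW,LL,CF}. For $p=1$ it is closely related to the correspondence between sandpiles and rotor-routers \cite{HLMPPW}.

\subsection{Forests and avalanches}

When $G-s$ is a forest, one layer of coins suffices and $\pi$ is completely explicit. Here two parallel edges count as a cycle, but edges to the sink are unrestricted.

\begin{thm}\label{thm:forest}
Let $p\in(0,1)$. Choose a uniform DR configuration, and restore each of its lacking grains independently with probability $q$. The result has law $\pi$ if and only if $G-s$ is a forest.
\end{thm}

On a cycle with $n$ non-sink vertices, each configuration with one lacking grain therefore has probability $p/(n+1)$. The case $p=1/2$ is the formula of \cite{BK}. Merino's theorem \cite{Merino} states that $\sum_{\eta\text{ DR}}y^{|E|-n-\ell(\eta)}=T_G(1,y)$, where $T_G$ is the Tutte polynomial. So whenever $G-s$ is a forest,
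\[
\sum_\eta\pi(\eta)x^{\ell(\eta)}=\frac{(q+px)^{|E|-n}}{\tau(G)}\;T_G\Big(1,\frac1{q+px}\Big).
\]

Our last result answers the question about power laws on the Bethe lattice. Let $G_k$ be the ball of radius $k$ in the $(b+1)$-regular tree, with all vertices outside the ball merged into the sink.

\begin{thm}\label{thm:tree}
Let $b\ge2$ and $p\in(0,1)$. Add a grain at the centre of $G_k$ to a configuration with law $\pi$, and let $S$ be the number of topplings that follow. There are constants $c,C>0$, depending only on $b$ and $p$, such that
\[
c\,t^{-1/2}\le\Prob(S\ge t)\le C\,t^{-1/2}\qquad\text{for }1\le t\le ck^2.
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The idea is to give the sandpile a past. Extend each i.i.d.\ sequence $D_v(\cdot)$ to all indices $i\in\Z$. Extend $Y$ to $\Z^V$ by $Y(0)=0$ and $Y(u)-Y(u-\1_v)=D_v(u_v)$. For $x\in\Z^V$ put
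\[
\Sigma(x)=\{u\in\Z^V:\ x+Y(u)\ge0\}.
\]
If $x$ is a lacking vector, these are the numbers of topplings, now allowed to be negative, which produce a stable result. Note that
\begin{equation}\label{eq:finite}
\rho(l)=0\quad\text{if }l\in\Z_+^V\text{ and }l_v\ge d_v\text{ for some }v,
\end{equation}
because then $Y(\1_v)\le l$.

\begin{lem}\label{lem:least}
Almost surely, every set $\Sigma(x)$ meets $\Z_+^V$, is closed under coordinatewise minimum, and has a least element $m(x)$. Moreover,
\[
0\le x+Y(m(x))\le\eta^{\max}-\1_V,\qquad m(x)=-M^{-1}x+o(|x|)\quad\text{as }|x|\to\infty.
\]
\end{lem}

\begin{proof}
By the strong law of large numbers, $Y(u)=Mu+o(|u|)$ as $|u|\to\infty$. So $\lfloor tM^{-1}\1_V\rfloor$ belongs to $\Sigma(x)\cap\Z_+^V$ for large $t$.

Lowering $u_w$ cannot decrease $Y(u)_v$ when $w\ne v$. Hence $Y(u\wedge u')_v\ge Y(u)_v$ whenever $u_v\le u'_v$, which gives closure under minimum (this step is as in \cite[Lemma 1]{KW}).

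Fix $u^0\in\Sigma(x)$. Since $M^{-1}\ge0$, an element $u\le u^0$ of $\Sigma(x)$ satisfies $-M^{-1}x-o(|u|)\1_V\le u\le u^0$. There are therefore finitely many such elements, and their minimum is the least element of $\Sigma(x)$.

If the $v$-coordinate of $x+Y(m(x))$ were at least $d_v$, then $m(x)-\1_v$ would lie in $\Sigma(x)$. This proves the first displayed claim. It gives $Y(m(x))=-x+O(1)$, and the second claim follows from the law of large numbers.
\end{proof}

We make two observations. First, for $l\in\Z_+^V$, closure under minimum shows that $m(l)=0$ if and only if there is no non-zero $u\in\Z_+^V$ with $-Y(-u)\le l$. The process $(-Y(-u))_{u\in\Z_+^V}$ has the same law as $(Y(u))_{u\in\Z_+^V}$. Hence
\begin{equation}\label{eq:past}
\Prob(m(l)=0)=\rho(l),
\end{equation}
and this event depends only on the $D_v(i)$ with $i\le0$.

Second, for a fixed $u\in\Z^V$, the shifted process $Y^u=Y(u+\cdot)-Y(u)$ has the same law as $Y$. The least elements associated with it are
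\begin{equation}\label{eq:shift}
m^u(x)=m(x-Y(u))-u.
\end{equation}

\begin{lem}\label{lem:inv}
The measure $\eta\mapsto\rho(l_\eta)$ is invariant under every $P_v$.
\end{lem}

\begin{proof}
We index states by their lacking vectors. On the event $m(l)=0$ we have $\Sigma(l-\1_v)\subseteq\Sigma(l)\subseteq\Z_+^V$. By the least action principle, adding a grain at $v$ and stabilising with the vectors of positive index then takes exactly $m(l-\1_v)$ topplings. Those vectors are independent of the event $m(l)=0$. Using \eqref{eq:finite} and \eqref{eq:past}, we obtain
\[
\sum_l\rho(l)P_v(l,l')=\sum_{l\in\Z_+^V}\sum_{u\in\Z^V}\Prob\big(m(l)=0,\ m(l-\1_v)=u,\ l-\1_v+Y(u)=l'\big).
\]
By \eqref{eq:shift}, the event on the right is
\[
m^u(l'+\1_v)=-u,\qquad m^u(l')=0,\qquad l=l'+\1_v+Y^u(-u).
\]
Its probability is unchanged if we drop the superscripts. After this, the first and third conditions hold for exactly one pair $(u,l)$. The double sum is therefore $\Prob(m(l')=0)=\rho(l')$.
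\end{proof}

\begin{lem}\label{lem:norm}
We have $\sum_{l\in\Z_+^V}\rho(l)=\det M$.
\end{lem}

\begin{proof}
Let $N_L$ be the number of $x\in\Z^V$ with $m(x)\in[1,L]^V$. For fixed $u$, the map $x\mapsto x+Y(u)$ is a bijection from $\{x:m(x)=u\}$ to $\{l\in\Z_+^V:m^u(l)=0\}$. This set has expected size $\sum_l\rho(l)$, and by Lemma \ref{lem:least} it has at most $\prod_vd_v$ elements. So $N_L/L^n$ is bounded and has mean $\sum_l\rho(l)$.

On the other hand, $m(x)=-M^{-1}x+o(|x|)$. For every $\varepsilon>0$ and all large $L$, the set counted by $N_L$ thus contains the lattice points of $-M[\varepsilon L,(1-\varepsilon)L]^V$ and is contained in $-M[-\varepsilon L,(1+\varepsilon)L]^V$. Hence $N_L/L^n\to\det M$ almost surely, and bounded convergence finishes the proof.
\end{proof}

By \eqref{eq:finite} and these two lemmas, $\rho(l_\eta)/\det M$ is a probability measure on stable configurations which is invariant under every $P_v$. It is therefore $\pi$. \hfill$\Box$

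\subsection{Proof of Corollary \ref{cor:main}}

The first statement holds because the set of superstable vectors is decreasing. For the second, testing $u=\1_v$ shows that a superstable $l$ satisfies $D_v(1)_v>l_v$ for every $v$, and these events are independent.

For the third, note that $m(0)\le0$. For $u\in\Z_+^V$, the coordinates of $Y(-u)$ have non-positive sum. Since $Y(m(0))\ge0$, it follows that $Y(m(0))=0$. By \eqref{eq:shift},
\[
1=\sum_{u\in\Z_+^V}\Prob\big(Y(-u)=0,\ m^{-u}(0)=0\big)=\rho(0)\sum_{u\in\Z_+^V}\Prob(Y(u)=0),
\]
because the two events in each term depend on disjoint sets of the vectors $D_v(i)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:orient}}

Write $l=l_\eta$, $\ell=\ell(\eta)$ and $\phi=\phi(\eta)$. In view of Theorem \ref{thm:main}, the result follows from the next two lemmas.

\begin{lem}
If $l$ is superstable, then $\phi<\infty$, and the first layer contains at least $n+\ell+\phi$ open coins and at least $\phi$ closed coins. Consequently $\rho(l)\le4^{|E|}p^{n+\ell+\phi}q^\phi$.
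\end{lem}

\begin{proof}
We list the vertices as follows. Given $v_1,\dots,v_{i-1}$, let $A_i$ be the set of remaining vertices of $V$. Some coordinate of $Y(\1_{A_i})$ exceeds that of $l$, and this coordinate must belong to $A_i$. Call it $v_i$, so that
\begin{equation}\label{eq:burn}
Y(\1_{A_i})_{v_i}\ge l_{v_i}+1.
\end{equation}
For an edge $e=\{v_i,v_j\}$ with $i<j$, call $B_1(v_j,e)$ its \emph{late} coin. Orient $e$ towards $v_j$ if the late coin is open, and towards $v_i$ otherwise. Orient the remaining edges away from $s$.

The edge $e$ contributes $B_1(v_i,e)-B_1(v_j,e)$ to the left side of \eqref{eq:burn} at $v_i$, and $B_1(v_j,e)$ at $v_j$. Each contribution is at most the indicator that $e$ points to the vertex concerned, and the same is true for edges at the sink. So the orientation is compatible with $\eta$.

Closed late coins correspond to the backward arcs for the order $v_1\prec\dots\prec v_n$, and open late coins to the backward arcs for the reverse order. There are thus at least $\phi$ of each. When \eqref{eq:burn} is summed over $i$, the late coins cancel, so at least $n+\ell$ of the other coins of the first layer are open. The bound on $\rho(l)$ follows because a layer has at most $2|E|$ coins.
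\end{proof}

\begin{lem}
There is an integer $J=J(G)$ such that $\rho(l)\ge p^{2|E|J}q^\phi$ whenever $\phi<\infty$.
\end{lem}

\begin{proof}
Put $j_0=0$, $j_{i+1}=|E|(j_i+1)+2$ and $J=j_n$. Choose $O$ and $\prec$ attaining $\phi$. Suppose that $B_1(w,e)$ is closed for each backward arc $e=(w\to v)$, and that all other coins in the first $J$ layers are open. This has probability at least $p^{2|E|J}q^\phi$. We show that $l$ is then superstable. Let $u\in\Z_+^V$ be non-zero. Let $N(v,e)$ be the number of open coins among $B_1(v,e),\dots,B_{u_v}(v,e)$, with $N(s,e)=0$. There are two cases.
\begin{enumerate}
\item $\max u\le J$. Let $v$ be the $\prec$-first vertex at which $u$ is maximal, and consider an edge $e=\{v,w\}$.

If $w=s$ or $w\prec v$, then $N(w,e)\le u_v-1$. Also $N(v,e)\ge u_v-1$, and $N(v,e)=u_v$ if $e$ points to $v$.

If $v\prec w$, then $N(v,e)=u_v$. Also $N(w,e)\le u_v$, and $N(w,e)\le u_v-1$ if $e$ points to $v$.

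In both situations $N(v,e)-N(w,e)$ is at least the indicator that $e$ points to $v$. Summing over $e$ gives $Y(u)_v\ge\In_O(v)>l_v$.

\item $\max u>J$. One of the $n$ intervals $(j_i,j_{i+1}]$, $0\le i<n$, contains no coordinate of $u$. Let $A$ be the non-empty set of $v$ with $u_v>j_{i+1}$. Some edge leaves $A$, and it carries at least $j_{i+1}-1$ grains outwards. At most $|E|j_i$ grains enter $A$. Thus $\sum_{v\in A}Y(u)_v\ge|E|+1$. Compatibility gives $\ell\le|E|$, so $Y(u)\not\le l$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:sample}}

We work in the algebra of addition operators, as Dhar does in \cite{Dhar90,Dhar99}. Restrict the $P_v$ to the stable configurations with $\eta\ge\1_V$, a set which the chain never leaves, and put $P_s=I$. Let $e_1,\dots,e_d$ be the ordered edges at $v$, with other endpoints $w_1,\dots,w_d$. Adding $d$ grains at $v$ makes it unstable, and we may topple it first. Hence
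\[
P_v^{d}=\prod_{i=1}^d(qP_v+pP_{w_i}).
\]
Define the stochastic matrices $C_{v,e_j}=P_v^{d-j}\prod_{i<j}(qP_v+pP_{w_i})$. The difference of the two sides above telescopes, and gives
\[
p\sum_{j=1}^dC_{v,e_j}(P_v-P_{w_j})=0.
\]
Let $L$ be the reduced Laplacian in which the edge $e$, when directed out of $v$, has weight $C_{v,e}$. Its entries lie in a commutative ring, and the last identity says that $L$ annihilates the vector $(P_v-I)_{v\in V}$. Multiplying by the adjugate of $L$, we find $(\det L)(P_v-I)=0$ for all $v$. By the directed matrix-tree theorem,
\[
\frac{\det L}{\tau(G)}=\frac1{\tau(G)}\sum_T\prod_{v\in V}C_{v,T(v)}.
\]
This is a stochastic matrix whose rows are invariant under every $P_v$, so each row equals $\pi$. The row indexed by the configuration $\1_V$ is the law described in the theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:forest}}

Fix $l\in\Z_+^V$ and consider the following \emph{first-layer burning}. Initially only $s$ is burnt. A vertex $v$ burns once more than $l_v$ of the edges $e$ joining it to burnt vertices have $B_1(v,e)$ open.

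\begin{lem}
If $G-s$ is a forest, then $l$ is superstable if and only if all vertices burn.
\end{lem}

\begin{proof}
Suppose that all vertices burn, and let $u\in\Z_+^V$ have non-empty support $A$. Each $v\in A$ has at least $l_v+1$ open first-layer coins on edges to vertices burnt before it. At most $|A|-1$ edges have both ends in $A$, and each accounts for at most one of these coins. So more than $\sum_{v\in A}l_v$ grains leave $A$, while none enters. Hence $Y(u)\not\le l$.

Suppose instead that a non-empty set $U$ remains unburnt. Draw an arc $v\to w$ for each edge $e=\{v,w\}$ inside $U$ with $B_1(v,e)$ open. Let $A$ be a strongly connected component which no arc leaves. In a forest, every edge inside $A$ must carry arcs in both directions. For $v\in A$, it follows that $Y(\1_A)_v$ is the number of open coins from $v$ to burnt vertices, which is at most $l_v$. The other coordinates are non-positive, so $Y(\1_A)\le l$.
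\end{proof}

Run the burning one edge at a time. At each step, take the first unexamined edge $e$ joining a burnt vertex to an unburnt vertex $v$, and reveal $B_1(v,e)$. Each revealed coin is fresh, so we may read the coins at $v$ from an infinite i.i.d.\ sequence attached to $v$. Let $l'_v+1$ be the position of the $(l_v+1)$th open coin in that sequence. The $l'_v$ are independent, with
\[
\Prob(l'_v=j)=\binom j{l_v}p^{l_v+1}q^{j-l_v}.
\]
The vertex $v$ burns exactly when $l'_v+1$ of its edges have been examined. This is Dhar's burning test for the lacking vector $l'$, and it succeeds if and only if $\eta^{\max}-l'$ is DR \cite{Dhar90}. So if $G-s$ is a forest, Theorem \ref{thm:main} gives
\[
\pi(\eta)=\frac1{\tau(G)}\sum_{\eta'\text{ DR}}\ \prod_{v\in V}\binom{l_{\eta'}(v)}{l_\eta(v)}p^{l_\eta(v)}q^{l_{\eta'}(v)-l_\eta(v)},
\]
which is the claimed law.

For the converse, note that restoring grains preserves the DR property. It is therefore enough to find an SR configuration which is not DR when $G-s$ has a cycle. This is known \cite[Section 2.4]{Selig}, and we recall the argument. Orient the cycle cyclically and the edges at $s$ away from $s$. By connectivity, the other edges can be oriented so that each vertex of $V$ has an incoming edge. Call this orientation $O$, and define $\eta$ by $l_\eta=\In_O-1$, so that $\eta$ is SR. The in-degrees on $V$ sum to $|E|$, so every compatible orientation has the same in-degrees as $O$. It thus equals $O$ or differs from it by reversing directed cycles. In neither case is it acyclic, so $\eta$ is not DR. \hfill$\Box$

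\subsection{Proof of Theorem \ref{thm:tree}}

Let the \emph{branch} $H_k$ be the complete $b$-ary tree with $k$ levels, with the root joined to the sink by one \emph{upper} edge and each leaf joined to the sink by $b$ edges. The root of $H_k$ carries $b$ copies of $H_{k-1}$, where $H_0$ simply absorbs grains. The centre of $G_k$ carries $b+1$ copies of $H_k$.

Start $H_k$ from its steady state and repeatedly add grains at the root, producing avalanches numbered $0,1,2,\dots$. Fix $0\le h\le k$. In avalanche $j$, let $R_j$ be the number of grains \emph{returned} through the upper edge, and let $W_j$ be the number of topplings in the top $h$ levels. The sequence $(R_j,W_j)$ is stationary. We write $W=W_0$ and $r_k=\E R_0$, and a prime denotes the corresponding quantity for $(k-1,h-1)$. Constants depend only on $b$ and $p$.

We split avalanches into \emph{waves} \cite{IKP}. In a wave the root topples once, and the sub-branches are then stabilised while the root is kept frozen. We claim that $R_j\le1$. By induction, each sub-branch returns at most the grain it received. So the net loss $X_m$ of the root in wave $m$ is at least $U_m$, the value of its upper coin. An avalanche ends with its first wave having $X_m\ge1$, which proves the claim.

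Number the waves consecutively across avalanches. Then waves $m<m'$ lie in avalanches whose numbers differ by $X_m+\dots+X_{m'-1}$.

Now consider a second initial law, in which the root is full and the sub-branches are in independent steady states. Denote expectation under it by $\E_*$. The sub-branches have independent stationary sequences $(R'_j,W'_j)$, also independent of the coins of the root. A wave uses the next term of each sequence whose coin is open. The record $\omega_m$ of the root's coins and of the terms used in wave $m$ is therefore a stationary sequence under $\E_*$. Put
\[
\kappa=\E_*X_0=p\big(1+b(1-r_{k-1})\big).
\]

\begin{lem}\label{lem:exchange}
Let $f_m=f(\omega_m,\omega_{m+1},\dots)$ with $f\ge0$. In the steady state,
\[
\E\Big[\sum_{m\text{ in avalanche }0}f_m\Big]=\frac{\E_*f_0}{\kappa}.
\]
\end{lem}

\begin{proof}
Since $p<1$, a grain added at the root can travel to a nearest non-full vertex by topplings which move one grain each. So $\eta^{\max}$ is accessible from every state of the chain with matrix $P_{\rm root}$, and $\pi$ is the only stationary law of that chain.

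Write $a(f)$ for the left side. We have $a(1)<\infty$, since stabilisation is a finite absorbing Markov chain. For bounded $f$, the ergodic theorem for $P_{\rm root}$ shows that $N^{-1}\sum_{m<N}f_m\to a(f)/a(1)$ almost surely, from any initial state. Taking $\E_*$ gives $\E_*f_0=a(f)/a(1)$. In the steady state the root loses on average the one grain it is given, so $a(X)=1$ and $a(1)=1/\kappa$. Monotone convergence removes the boundedness assumption.
\end{proof}

Taking $f_m=U_m$ gives $r_k=p/\kappa$. Since $r_0=0$, we get $r_k=(b^k-1)/(b^{k+1}-1)<1/b$ and $pb\le\kappa\le p(b+1)$. The numbers $a_k=pb/\kappa=br_k$ satisfy $a_k\le1$ and $\prod_{k\ge1}a_k=(b-1)/b\ge1/2$.

For $h\ge1$, let $Z_m$ be the number of topplings of wave $m$ in the top $h$ levels. It equals $1$ plus one term $W'_j$ for each sub-branch that receives a grain. Lemma \ref{lem:exchange} gives $\E W=1/\kappa+a_k\E W'$, and so
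\begin{equation}\label{eq:first}
\frac h{2p(b+1)}\le\E W\le\frac h{pb}.
\end{equation}

\begin{lem}\label{lem:tail}
For $0<z\le1$ we have $\E[1-e^{-zW}]\le\sqrt z/p$. Consequently $\Prob(W\ge t)\le2/(p\sqrt t)$ for all $t>0$.
\end{lem}

\begin{proof}
Let $\theta=\E[1-e^{-zW}]$. We use induction on $h$, the case $h=0$ being trivial. By subadditivity of $x\mapsto1-e^{-zx}$ and Lemma \ref{lem:exchange},
\[
\theta\le\frac{1-e^{-z}(1-p\theta')^b}{\kappa}\le\frac{z+1-(1-\sqrt z)^b}{pb}\le\frac{\sqrt z}p.
\]
The last step uses $1-(1-x)^b\le bx-x^2$ on $[0,1]$. For $t\ge1$ the tail bound follows by taking $z=1/t$, and for $t<1$ it is trivial.
\end{proof}

For $\lambda\in(0,1]$ put $\beta=(q+p\lambda)^b$ and $\psi=p\beta/(1-q\beta)$. At $\lambda=1$, the function $\psi$ equals $1$ and has derivative $b>1$. We may thus fix $\lambda\in[1/2,1)$ with $\psi\le\lambda$. If $\sigma$ is the waiting time for $i$ open coins on a given edge, then $\E\beta^\sigma=\psi^i\le\lambda^i$.

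Let $I_i$ be the indicator of $R_0=\dots=R_{i-1}=1$. Let $F_m$ be the event that every grain sent to a sub-branch in waves $0,\dots,m-1$ is returned.

\begin{lem}\label{lem:run}
For all $i\ge0$ we have $\E I_i\le\lambda^i$.
\end{lem}

\begin{proof}
We use induction on $k$, the cases $k=0$ and $i=0$ being trivial. Let $\sigma$ be the $(i-1)$th index $m\ge1$ with $U_m=1$, with $\sigma=0$ if $i=1$. Then $I_i$ is the sum, over the waves of avalanche $0$, of the shifts of $f_0=U_0\1_{F_\sigma}$. Given the coins of the root, the induction hypothesis bounds the $\E_*$-probability of $F_\sigma$ by $\lambda^N$, where $N$ is the number of grains sent to sub-branches before wave $\sigma$. Averaging over the $b$ lower coins of each wave gives $\beta^\sigma$. Hence $\E I_i\le(p/\kappa)\psi^{i-1}\le\lambda^i$, because $p/\kappa=r_k\le1/2\le\lambda$.
\end{proof}

\begin{lem}\label{lem:second}
We have $\E W^2\le Ch^3$.
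\end{lem}

\begin{proof}
We bound the larger quantity
\[
Q=\E W_0^2+2\sum_{i\ge1}\lambda^i\,\E[W_0W_iI_i],
\]
which vanishes for $h=0$. Take waves $m<m'$ lying in avalanches $j\le j'$. The sum of $X$ over waves $m,\dots,m'-1$ is $j'-j$, and the sum of $U$ over the same waves is $R_j+\dots+R_{j'-1}$. So avalanches $j,\dots,j'-1$ all return a grain if and only if these two sums agree. This happens exactly when every grain sent to a sub-branch in these waves is returned. Lemma \ref{lem:exchange} therefore gives
\[
\kappa Q=\E_*Z_0^2+2\sum_{m\ge1}\E_*\big[Z_0Z_m\,\lambda^{U_0+\dots+U_{m-1}}\1_{F_m}\big].
\]
Expand the products $Z_0Z_m$, including $Z_0^2$, and distinguish two kinds of terms.
\begin{enumerate}
\item \emph{Both factors come from the same sub-branch.} This sub-branch receives a grain in wave $0$ with probability $p$, so the term with $m=0$ contributes $p\,\E(W'_0)^2$. Suppose that wave $m\ge1$ sends it its $i$th subsequent grain. Given the coins of the root, it contributes the factor $\E[W'_0W'_iI'_i]$. By Lemma \ref{lem:run}, the other $b-1$ sub-branches and the upper edge together contribute at most $\lambda^N$, where $N$ counts the open coins on these $b$ edges before wave $m$. Averaging over those coins gives $\beta^m$, and averaging over the waiting time $m$ gives $\psi^i\le\lambda^i$. Summed over $i$ and over the $b$ sub-branches, these terms total at most $pbQ'$.

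\item \emph{All other terms.} Drop $\1_{F_m}$. Given the coins of the root, each term has expectation at most $1$, $\E W'$ or $(\E W')^2$, by independence of the sub-branches. These terms total at most $2(1+b\,\E W')^2\sum_{m\ge0}(q+p\lambda)^m$, which is at most $Ch^2$ by \eqref{eq:first}.
\end{enumerate}
Thus $Q\le a_kQ'+Ch^2\le Q'+Ch^2$, and the lemma follows.
\end{proof}

Let $t\ge1$ and $h=\lceil16(b+1)\sqrt t\,\rceil$, and assume that $h\le k$. Then $\E W\ge8\sqrt t/p$ by \eqref{eq:first}. On the other hand, Lemma \ref{lem:tail} gives
\[
\E[W\1_{W<t}]\le\int_0^t\Prob(W\ge x)\,dx\le4\sqrt t/p.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:second},
\begin{equation}\label{eq:lower}
\Prob(W\ge t)\ge\frac{(4\sqrt t/p)^2}{Ch^3}\ge c\,t^{-1/2}.
\end{equation}
The same bound holds a fortiori for the total number of topplings in $H_k$, which we now denote by $W$.

Finally consider $G_k$. The wave decomposition and Lemma \ref{lem:exchange} apply at its centre, with $b+1$ sub-branches, no upper edge, and $\kappa=p(b+1)(1-r_k)\ge p$. Subadditivity and Lemma \ref{lem:tail} give $\E[1-e^{-zS}]\le(z+(b+1)\sqrt z)/p$. Taking $z=1/t$ yields the upper bound.

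For the lower bound, let $f_0$ indicate that wave $0$ loses a grain in the first sub-branch and causes at least $t$ topplings in the second. Such a wave ends its avalanche, so an avalanche contains at most one. Therefore
\[
\Prob(S\ge t)\ge\frac{p^2(1-r_k)}{\kappa}\,\Prob(W\ge t)=\frac p{b+1}\,\Prob(W\ge t),
\]
and \eqref{eq:lower} completes the proof. \hfill$\Box$

\section{Conclusion}\label{sec:conclusion}

We have expressed the steady state of a stochastic sandpile through a random burning test, for all graphs and a general class of toppling rules. For the SSM, this refines the characterisation of recurrent configurations in \cite{CMS} to a formula for their probabilities. The formula reduces to a finite sum when $G-s$ is a forest, and \eqref{eq:example} shows that no polynomial formula exists in general.

Two questions remain open. Theorem \ref{thm:orient} gives the exact order of $\pi(\eta)$ as $p\to1$, but as $p\to0$ it gives only bounds, and a combinatorial description of that exponent would be of interest. More importantly, our proof of a power law relies on the fact that a branch of a tree returns at most one grain for each grain it receives. This fails on $\Z^d$ for $d\ge2$, where we have established neither an infinite-volume limit nor an avalanche exponent.

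\end{document}
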